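\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb{F}}
\newcommand\UU{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator\soc{M}
\DeclareMathOperator\Core{Core}
\DeclareMathOperator\RC{RC}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Inn{Inn}
\DeclareMathOperator\len{len}

\begin{document}

\title{Orbits of Minimal Permutation Representations of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias, Silberman and Takloo-Bighash showed that all minimal faithful
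permutation representations of a nilpotent group of odd order have the same
orbit sizes. We treat arbitrary finite groups. From the action of a group on
its socle we obtain sharp upper and lower bounds for the number of orbits, and
we determine exactly which socle actions force the orbit sizes to be unique.
We also classify the sets of orbit partitions that occur for nilpotent groups
of any order. For supersolvable groups, in contrast, every non-empty set of
partitions of an integer occurs up to a common scale factor.
\end{abstract}

\maketitle

\section{Introduction}

By Cayley's theorem every finite group $G$ acts faithfully on a finite set.
The least size of such a set is the \emph{degree} $d(G)$, and a faithful
$G$-set of that size is a \emph{minimal faithful representation}. For a
$G$-set $X$ let $m(X)$ be the multiset of its orbit sizes. We are interested
in the following set of partitions of $d(G)$:
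\[ \Sigma(G)=\{\,m(X)\mid X\text{ a minimal faithful representation of }G\,\}. \]

Johnson \cite{Johnson} found the number of orbits for $p$-groups of odd order.
Elias, Silberman and Takloo-Bighash \cite{EST} proved that if $G$ is nilpotent
of odd order then $\Sigma(G)$ consists of one partition. Its number of parts is
$\dim G$, the number of factors when the socle is written as a direct product
of minimal normal subgroups. Their theorem holds more generally for the
``socle friendly'' groups with at most one central involution. Later work has
concentrated on the value of $d(G)$. Becker \cite{Becker} studied groups with
central socle, and Easdown and Hendriksen \cite{EH} studied semidirect
products. For groups with no non-trivial abelian normal subgroup the
computation of $d(G)$ reduces to almost simple groups; see Cannon, Holt and
Unger \cite{CHU}, and the algorithms of \cite{DT,LST}. Holt \cite{Holt} bounded
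the degree of the quotient by a non-abelian minimal normal subgroup.

Uniqueness needs some hypothesis, even in odd order. The group $C_7\wr C_3$
contains $C_7^3$ and embeds in $\mathrm{AGL}_1(7)^3$, so it has minimal
faithful representations with orbit sizes $\{21\}$ and $\{7,7,7\}$. In this
paper we find the exact hypothesis on the socle, and describe what happens
when it fails.

Let $t$ be the number of non-abelian minimal normal subgroups of $G$. For a
prime $p$ let $V_p$ be the product of the minimal normal $p$-subgroups, a
semisimple $\FF_pG$-module. Write $e_p$ for its composition length and
$r_p\le e_p$ for its least number of generators as a module. Then
$\dim G=t+\sum_p e_p$, and we put
\[ b(G)=t+\lceil r_2/2\rceil+\sum_{p\text{ odd}}r_p . \]
Call $G$ \emph{tame} if $r_p=e_p$ for all $p$. Thus $b(G)=\dim G$ if and only
if $G$ is tame and $e_2\le1$. Nilpotent groups are tame, with $e_p$ the
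$p$-rank of the center.

\begin{thm}\label{thm:main}
Let $G$ be any finite group.
\begin{enumerate}
\item Every minimal faithful representation of $G$ has at least $b(G)$ and at
most $\dim G$ orbits.
\item At most one member of $\Sigma(G)$ has $\dim G$ parts. In particular, if
$b(G)=\dim G$ then all minimal faithful representations have the same orbit
sizes.
\item If $G$ is tame then $\Sigma(G)$ has a member $m$ with $\dim G$ parts.
Moreover, there are integers $\nu_n\ge0$ with $2\sum_n\nu_n\le e_2$ such that
$\Sigma(G)$ consists exactly of the multisets obtained as follows: for each $n$
choose at most $\nu_n$ disjoint pairs $\{n,n\}$ of entries of $m$, and replace
each chosen pair by the single entry $2n$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{EST}, including its socle friendly
form (Remark \ref{rem:friendly}). Say that $G$ and $G_0$ have the \emph{same
socle action} if some isomorphism between their socles identifies the groups of
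automorphisms induced by conjugation. The numbers $t$, $e_p$ and $r_p$ depend
only on the socle action. Our second result shows that Theorem \ref{thm:main}
is sharp for every socle action.

\begin{thm}\label{thm:converse}
Let $G_0$ be any finite group, and let $\mathcal C$ be the class of finite
groups with the same socle action as $G_0$.
\begin{enumerate}
\item Every integer $h$ with $b(G_0)\le h\le\dim G_0$ is the number of orbits
of a minimal faithful representation of some $G\in\mathcal C$.
\item If $b(G_0)<\dim G_0$ then some $G\in\mathcal C$ has two minimal faithful
representations with different numbers of orbits.
\item If $G_0$ is not tame then some $G\in\mathcal C$ has no minimal faithful
representation with $\dim G$ orbits.
\end{enumerate}
If $G_0$ is solvable, these groups can be taken solvable.
\end{thm}

So the orbit sizes are unique throughout $\mathcal C$ if and only if
$b(G_0)=\dim G_0$. Finally, we determine the effect of dropping ``odd order''
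from the theorem of \cite{EST}, and of weakening ``nilpotent'' to
``supersolvable''. We write $m_n$ for the multiplicity of $n$ in a multiset $m$.

\begin{thm}\label{thm:classes}\leavevmode
\begin{enumerate}
\item The sets $\Sigma(G)$ with $G$ nilpotent are exactly the sets described in
Theorem \ref{thm:main}(3), where $m$ is any finite multiset of prime powers
greater than $1$,
\[ \nu_2=\lfloor m_2/2\rfloor,\qquad
0\le\nu_n\le m_n/2\quad(n=4,8,16,\dots), \]
and $\nu_n=0$ for all other $n$.
\item Let $\Pi$ be any non-empty set of partitions of a positive integer. There
are a supersolvable group $G$ and an integer $c\geq 1$ with
$\Sigma(G)=\{c\pi\mid\pi\in\Pi\}$, where $c\pi$ is $\pi$ with every part
multiplied by $c$. If all the parts are odd then $G$ can be taken of odd order.
\end{enumerate}
\end{thm}

Two of our tools come from earlier work: Johnson's replacement of a subgroup by
two overgroups, and the greedy argument on the socle from \cite{EST}. The
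classification of finite simple groups enters only through Lemma
\ref{lem:aut}, and is not needed for groups with abelian socle.

Section 2 fixes notation, and Section 3 proves Theorem \ref{thm:main}. In
Section 4 we construct groups with a prescribed socle action and prescribed
ratios between orbit sizes. Section 5 applies the construction to prove
Theorems \ref{thm:converse} and \ref{thm:classes}.

\section{Definitions}

All groups, $G$-sets and modules are finite. We refer to \cite{DM} for
background. The socle $\soc(G)$ is the direct product of the non-abelian minimal
normal subgroups and the non-trivial groups $V_p$. We call these factors the
\emph{constituents} of the socle. Each minimal normal subgroup lies in a
constituent, so a $G$-set is faithful if and only if every constituent acts
faithfully on it.

\begin{defn}
Let $T\lhd G$. A $G$-set is \emph{$T$-minimal} if it has least size among the
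$G$-sets on which $T$ acts faithfully.
\end{defn}

The case $T=G$ gives the minimal faithful representations. If an orbit is
deleted from a $T$-minimal set, $T$ no longer acts faithfully. Also, each orbit
is a minimal faithful representation of the group induced on it, since
otherwise we could replace it by a smaller $G$-set with the same kernel.

We write $\len$ for composition length. Let $V=V_p\neq1$, say
$V\simeq\bigoplus_i U_i^{a_i}$ with the $U_i$ simple and pairwise
non-isomorphic, and let $n_i$ be the dimension of $U_i$ over its endomorphism
field. By Wedderburn's theorem,
\begin{equation}\label{eq:er}
e_p=\sum_i a_i,\qquad r_p=\max_i\lceil a_i/n_i\rceil .
\end{equation}
Hence the dual module $V^*$ has the same length and the same number of
generators as $V$. For a subset $W\subset V^*$ let $\gen W$ be the
$G$-submodule it generates. For $H\le G$ we put
\[ W_H=(H\cap V)^\perp\le V^*. \]
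This is an $H$-submodule, and $\gen{W_H}=(V\cap\Core_G(H))^\perp$. Therefore
\begin{equation}\label{eq:faithful}
V\text{ acts faithfully on }\bigsqcup_i G/H_i
\quad\Longleftrightarrow\quad \sum_i\gen{W_{H_i}}=V^*.
\end{equation}
We call $\gen{W_H}$ the \emph{module of the orbit} $G/H$.

\section{Determining the orbits}

We first show that the constituents of the socle can be treated one at a time.
We then analyze the abelian constituents by means of \eqref{eq:faithful}.

\subsection{Separating the constituents}

\begin{lem}\label{lem:aut}
Let $S$ be a non-abelian simple group, identified with $\Inn(S)$. If
$R\le\Aut(S)$ does not contain $S$ then $|R|<|S|/2$.
\end{lem}
\begin{proof}
Put $n=[S:R\cap S]>1$ and $o=[RS:S]$. Then $|R|=|S|o/n$, so we need $2o<n$. By
\cite[Lemma 7.7]{GMP}, a non-abelian simple group with a non-trivial action of
degree $n$ satisfies $|\Out(S)|\le3\log_2n$. This suffices for $n\ge30$. The
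case $|\Out(S)|\le2$ is also clear, since $n\ge5$.

The simple groups with a proper subgroup of index below $30$ and with
$|\Out(S)|>2$ are the following (see \cite[Appendix B]{DM} and \cite{Atlas}):
\[
\begin{array}{c|cccccc}
S&A_6&L_2(8)&L_2(16)&L_2(25)&L_2(27)&L_3(4)\\ \hline
d(S)&6&9&17&26&28&21\\
|\Out(S)|&4&3&4&4&6&12
\end{array}
\]
This leaves $A_6$ with $n\le8$ and $L_3(4)$ with $n\le24$, which force $n=6$
and $n=21$ respectively. In each case $S$ has two classes of subgroups of index
$n$, and $\Aut(S)$ interchanges them. As $R$ normalizes $R\cap S$, we get
$o\le2$ and $o\le6$ respectively.
\end{proof}

The reader may compare the next proposition with the bounds for $d(G/N)$ in
\cite{Holt}.

\begin{prop}\label{pro:nonab}
Let $G$ be a transitive permutation group of degree $n$, and let $N$ be a
non-abelian minimal normal subgroup. If $C=C_G(N)\ne1$ then $d(G)<n$.
\end{prop}
\begin{proof}
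Let $H$ be a point stabilizer, and write $N=S_1\times\dots\times S_k$ with
$S_i\simeq S$ simple. For a set $J$ of indices put $N_J=\prod_{i\in J}S_i$. The
set $I=\{i\mid S_i\not\le H\}$ is non-empty and $H$-invariant. Let $R_i$ be the
group of automorphisms of $S_i$ induced by its normalizer in $H$.

\emph{Case 1: no $R_i$ with $i\in I$ contains $\Inn(S_i)$.} Then
$N\not\le HC$, since otherwise $H$ would induce every inner automorphism of
$N$. So the kernel of $G$ on $G/HC$ meets $N$ trivially and lies in $C$. Also
$[G:HC]\le n/2$, because $C\not\le H$.

Choose a representative of each $H$-orbit on $I$. For $i$ in the orbit
represented by $i_0$, let $\Phi_i$ be the set of isomorphisms $S_{i_0}\to S_i$
induced by elements of $H$; thus $|\Phi_i|=|R_i|$. The group $H$ acts on
$\Phi=\prod_{i\in I}\Phi_i$ by composition, permuting the coordinates as it
permutes $I$. Let $H_1$ be the stabilizer of a point of $\Phi$. An element of
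$H_1$ which normalizes every $S_i$ must centralize $N_I$. In particular
$H_1\cap N_I=1$, so that
\[ [HN:H_1N]\le[H:H_1(H\cap N_I)]\le|\Phi|/|H\cap N_I|. \]
Since $HN=HN_I$ we have $[G:HN]=n|H\cap N_I|/|N_I|$. Lemma \ref{lem:aut} now
gives
\[ [G:H_1N]\le n\prod_{i\in I}\frac{|R_i|}{|S|}<\frac n2 . \]

Suppose $hu\in C$ with $h\in H_1$ and $u\in N$. Then $h$ acts on $N$ as
$u^{-1}$, so it normalizes every $S_i$ and hence centralizes $N_I$. Thus $u$
centralizes $N_I$, and $u\in\prod_{i\notin I}S_i\le H$. This shows that
$C\cap H_1N\le H$. The kernel of $G$ on $G/HC\sqcup G/H_1N$ therefore lies in
$H$ and is trivial, and this set has fewer than $n$ points.

\emph{Case 2: there is an $H$-orbit $J\subset I$ with $R_i\ge\Inn(S_i)$ for
$i\in J$.} Every non-trivial $H$-invariant subgroup of $N_J$ then projects onto
each $S_i$, $i\in J$. By Scott's lemma \cite[p.~328]{Scott}, such a subgroup is
a direct product of full diagonal subgroups supported on the blocks of a
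partition of $J$. In particular it is a power of $S$ and is self-normalizing in
$N_J$. We shall use the following observation.

\begin{itemize}
\item[$(*)$] Let $M\simeq S^l$ be a minimal normal subgroup of $G$. Suppose that
$H$ preserves a set of $j\ge1$ simple factors of $M$, and that
$[M:H\cap M]\ge|S|^{\lceil j/2\rceil}$. Then $M$ acts faithfully on a $G$-set
of size at most $2n/5$.
\end{itemize}
Indeed, the $G$-translates of this set cover all $l$ factors, so
$l\le j[G:HM]\le jn/|S|^{\lceil j/2\rceil}\le2n/|S|$. As $|S|>12$, there is a
prime $q$ for which the Sylow $q$-subgroups of $S$ have order at least $5$. Let
$G$ act by conjugation on the Sylow $q$-subgroups of the simple factors of $M$.
There are at most $l|S|/5$ of these, and $M$ acts non-trivially, hence
faithfully. This proves $(*)$.

Put $B=H\cap N_J$. Either $B=1$, or $B$ is a product of diagonal subgroups on
blocks of size at least $2$, because $J\subset I$. In both cases
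$[N_J:B]\ge|S|^{\lceil|J|/2\rceil}$. So $(*)$ applies to $N$, and
$[G:HN_J]\le n/60$.

Any minimal normal subgroup $M\ne N$ acting trivially on $G/HN_J$ lies in
$C\cap HN_J$. For $c\in C\cap HN_J$ choose $u\in N_J$ with $cu\in H$. Then $u$
normalizes $B$, and $\varphi(c)=uB$ defines an $H$-equivariant homomorphism
\[ \varphi\colon C\cap HN_J\longrightarrow \mathrm{N}_{N_J}(B)/B \]
with kernel $C\cap H$. If such an $M$ exists then $\varphi(M)\ne1$. So $B$ is
not self-normalizing, whence $B=1$, and $\varphi(M)$ projects onto each factor
of $N_J$. Two subgroups with this last property cannot centralize each other,
so there is at most one such $M$. Moreover $M/(H\cap M)\simeq\varphi(M)\simeq
S^j$ for some $j\geq1$. Thus $M$ is a power of $S$, and exactly $j$ of its
simple factors are not contained in $H$. Hence $(*)$ applies to $M$.

Adding to $G/HN_J$ the one or two sets given by $(*)$, we obtain a faithful
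$G$-set of size at most $n/60+4n/5<n$.
\end{proof}

The following is Johnson's argument \cite[Lemma 1]{Johnson}.

\begin{lem}\label{lem:replace}
Let $G/H$ be an orbit of a $T$-minimal set, and suppose $H=H_1\cap H_2$ with
$H<H_i\le G$. Then $[H_1:H]=[H_2:H]=2$, and replacing $G/H$ by
$G/H_1\sqcup G/H_2$ gives another $T$-minimal set.
\end{lem}
\begin{proof}
The replacement preserves the kernel, so $1/[H_1:H]+1/[H_2:H]\ge1$.
\end{proof}

\begin{thm}\label{thm:split}
The minimal faithful representations of $G$ are exactly the disjoint unions
$\bigsqcup_TX_T$, where $T$ runs over the constituents of $\soc(G)$ and $X_T$ is
$T$-minimal. If $T$ is non-abelian then $X_T$ is one orbit, of size
$d(G/C_G(T))$.
\end{thm}
\begin{proof}
Let $G/H$ be an orbit of a minimal faithful representation $X$. Some constituent
acts non-trivially on it, or it could be deleted. If a non-abelian constituent
$N$ does, apply Proposition \ref{pro:nonab} to the group induced on $G/H$. It
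shows that $C_G(N)$ acts trivially. The kernel of the orbit is then exactly
$C_G(N)$, which contains all the other constituents, and the orbit has size
$d(G/C_G(N))$. If $V_p$ and $V_q$ both act non-trivially with $p\ne q$, then
$[HV_p:H]$ and $[HV_q:H]$ are coprime and greater than $1$. So
$H=HV_p\cap HV_q$, contrary to Lemma \ref{lem:replace}.

Thus each orbit is moved by exactly one constituent, and $X=\bigsqcup X_T$ with
$T$ faithful on $X_T$. Conversely every union of this form is faithful, and its
size is least precisely when each $X_T$ is $T$-minimal. Finally, a minimal
normal subgroup acts faithfully on any orbit that it moves, so $X_N$ is
transitive.
\end{proof}

\subsection{Single and double orbits}

Fix a prime $p$ with $V=V_p\ne1$, and write $e=e_p$ and $r=r_p$.

\begin{defn}
An orbit $G/H$ of a $V$-minimal set is \emph{single} if $V/(H\cap V)$ has a
unique minimal $H$-submodule, and \emph{double} otherwise.
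\end{defn}

\begin{lem}\label{lem:double}
Let $G/H$ be an orbit of a $V$-minimal set.
\begin{enumerate}
\item If it is single then $W_H$ is generated by one element as an $H$-module.
\item If it is double then $p=2$, and $H=H_1\cap H_2$ with $[H_i:H]=2$, where
$G/H_1$ and $G/H_2$ are single orbits of the $V$-minimal set given by Lemma
\ref{lem:replace}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By duality $W_H$ has a unique maximal $H$-submodule, and any element outside
it is a generator.

(2) Write the socle of the $H$-module $V/(H\cap V)$ as a direct sum of two
non-zero submodules, with preimages $Z_1,Z_2\le V$. Put $H_i=HZ_i$. Then
$H_i\cap V=Z_i$, so $H_1\cap H_2=H(Z_1\cap Z_2)=H$. Lemma \ref{lem:replace}
gives $[Z_i:H\cap V]=2$, and so $p=2$. Suppose that $G/H_1$ is double. By the
same argument $H_1=K_1\cap K_2$ with $[K_j:H_1]=2$. One of the $K_j$ does not
contain $H_2$. For it we have $K_j\cap H_2=H$ and $[K_j:H]=4$, contrary to Lemma
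\ref{lem:replace}. The same reasoning applies to $H_2$.
\end{proof}

We refer to the replacement in (2) as \emph{splitting} the orbit. The module of
a double orbit is the sum of the modules of its two halves.

Next we recast the greedy argument of \cite{EST} in terms of a filtration. For
$n\ge0$ let $F_n$ be the sum of all those modules $\gen{W_H}$, with $H\le G$ and
$[G:H]\le n$, that are simple. Then $F_0=0$. Taking for $H$ the maximal
submodules of $V$ shows that $F_{|G|}=V^*$. For $n\geq1$ put
$\ell_n=\len(F_n/F_{n-1})$.

\begin{defn}
A $G$-set is \emph{elementary} if the module of each orbit is simple. It is
\emph{adapted} if moreover, for each $n$, it has exactly $\ell_n$ orbits of size
$n$ and their modules generate $F_n$ modulo $F_{n-1}$.
\end{defn}

\begin{lem}\label{lem:greedy}
Adapted sets exist, and $V$ acts faithfully on them. Every elementary
$V$-minimal set is adapted.
\end{lem}
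\begin{proof}
The module $F_n/F_{n-1}$ is generated by the images of simple modules of orbits
of size exactly $n$, and so by $\ell_n$ of them. Together with
\eqref{eq:faithful} this proves the first assertion.

Let $X$ be elementary and $V$-minimal, and let $a_n$ be its number of orbits of
size greater than $n$. The modules of the other orbits lie in $F_n$, so
$a_n\ge e-\len F_n$ by \eqref{eq:faithful}. Hence
\[ |X|=\sum_{n\ge0}a_n\ge\sum_{n\ge0}(e-\len F_n)=\sum_n n\ell_n . \]
The right side is the size of an adapted set, so $a_n=e-\len F_n$ for all $n$.
In particular there are $e$ orbits, and the sum of their modules is direct.
There are $\len F_n$ orbits of size at most $n$, so their modules generate $F_n$.
\end{proof}

\subsection{Tame groups}

By \eqref{eq:er}, we have $r=e$ if and only if $V$ is a minimal normal subgroup
or is a vector space over some finite field on which $G$ acts by scalars. We
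need a second description.

\begin{lem}\label{lem:tame}
We have $r=e$ if and only if every non-zero cyclic submodule of $V^*$ is simple.
\end{lem}
\begin{proof}
If all of them are simple then $e$ generators are needed. A cyclic submodule of
length at least $2$ has a complement of length at most $e-2$, and then
$r\le e-1$.
\end{proof}

\begin{prop}\label{pro:box}
Suppose $r=e$. Let $\nu_n$ be the largest number of double orbits of size $2n$
in a $V$-minimal set. Then $2\nu_n\le\ell_n$. The multisets $m(X)$ with $X$
$V$-minimal are exactly those formed by taking, for each $n$,
$\ell_n-2\tau_n$ entries $n$ and $\tau_n$ entries $2n$, where the integers
$0\le\tau_n\le\nu_n$ are arbitrary.
\end{prop}
\begin{proof}
Let $X$ be $V$-minimal, and let $X(n)$ be the union of its single orbits of size
$n$ and its double orbits of size $2n$. Splitting all double orbits gives a
$V$-minimal set which is elementary by Lemmas \ref{lem:double} and
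\ref{lem:tame}, and so is adapted. It follows that $|X(n)|=n\ell_n$, and that
the modules of the orbits in $X(n)$ lie in $F_n$ and generate it modulo
$F_{n-1}$. Thus $2\nu_n\le\ell_n$, and $m(X)$ has the stated form.

Conversely, let the $\tau_n$ be given. For each $n$ take a $V$-minimal set with
$\nu_n$ double orbits of size $2n$, split all but $\tau_n$ of these, and call the
result $X_n$. The modules of the orbits of $\bigsqcup_nX_n(n)$ generate every
$F_n$, by induction on $n$. So $V$ acts faithfully on this set. It has size
$\sum n\ell_n$, and is therefore $V$-minimal.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:split}, the non-abelian constituents contribute $t$ orbits
of fixed sizes, and the other orbits form independently chosen $V_p$-minimal
sets. Let $X$ be $V_p$-minimal, with $h$ orbits.

Since no orbit can be deleted, the partial sums of the modules of the orbits
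increase strictly, in whatever order we take them. Hence $h\le e_p$. By Lemma
\ref{lem:double}, each of these modules has one generator if $p$ is odd and at
most two if $p=2$. So \eqref{eq:faithful} gives $h\ge r_p$ for odd $p$ and
$2h\ge r_2$ for $p=2$. This proves (1).

If $h=e_p$ then every step in the chain of partial sums has length one. Any
orbit may be put first, so $X$ is elementary. By Lemma \ref{lem:greedy} it has
$\ell_n$ orbits of size $n$ for each $n$. This proves (2).

Part (3) follows from Proposition \ref{pro:box}, since there are no double
orbits for odd $p$.
\end{proof}

\begin{rem}\label{rem:friendly}
Put $\RC(H)=\Core_G(H)\cap\soc(G)$. In \cite{EST} the group $G$ is called
\emph{socle friendly} if $\RC(HT)=\RC(H)T$ for all $H\le G$ and all normal
subgroups $T\le\soc(G)$. Such a group is tame. Otherwise some
$\lambda\in V_p^*$ generates a module of length at least $2$. Take
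$H=\ker\lambda$ and a normal subgroup $T$ with $\RC(H)<T<V_p$; then $HT=V_p$
while $\RC(H)T=T$.

Further, if $G$ is socle friendly and $e_2\ge2$ then $V_2$ is central. Otherwise
$V_2=\FF_q^{e_2}$ with $G$ acting by scalars that generate $\FF_q\ne\FF_2$, and
the condition fails for $H=\{(x,x^2,0,\dots,0)\}$ and $T$ the second coordinate
axis. So a socle friendly group with at most one central involution has
$b(G)=\dim G$. Many other groups satisfy this equality: $A_5\times A_5$ and
$\FF_9^2\rtimes\FF_9^\times$ do, and neither is socle friendly.
\end{rem}

\section{Construction}

For the converse results we must build groups in which the least index of a
subgroup with given $W_H$ is known exactly.

\subsection{An index formula}

Let $K$ be a group and $B$ an $\FF_pK$-module. Let $\UU$ be a $K$-invariant set
of proper subspaces of $B$, and let $k\colon\UU\to\mathbb Z_{\ge0}$ be constant
on $K$-orbits. Put
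\[ P=\bigoplus_{U\in\UU}\FF_p^{k(U)},\qquad
R=\bigoplus_{U\in\UU}(B/U)^{k(U)},\qquad D=B\oplus R. \]
The coordinates of $P$ and $R$ are indexed by the pairs $(U,j)$ with
$1\le j\le k(U)$. An element $g\in K$ acts on both spaces by moving the
coordinate $(U,j)$ to $(gU,j)$, in the case of $R$ through the induced map
$B/U\to B/gU$. The bilinear map
\[ \beta\colon B\times P\to R,\qquad \beta(v,x)_{U,j}=x_{U,j}\,v+U, \]
is $K$-equivariant, and its values span $R$. Letting $x\in P$ act by
$(v,z)\mapsto(v,z+\beta(v,x))$ makes $D$ a module for $P\rtimes K$, with
$[D,P]=R$. We define
\begin{equation}\label{eq:G}
G=D^*\rtimes(P\rtimes K).
\end{equation}
The group $C_K(B)$ acts trivially on $D$ and on $P$. The group $P$ acts
trivially on $D/R=B$, and faithfully on $D$ because the members of $\UU$ are
proper. Hence
\begin{equation}\label{eq:cent}
C_G(D^*)=D^*\times C_K(B).
\end{equation}

For $H\le G$ let $D_H=(H\cap D^*)^\perp\le D$, and let $B_H$ be its projection
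to $B$.

\begin{lem}\label{lem:index}
Let $W$ be a subspace of $B$, with stabilizer $K_W$ in $K$. The least index of a
subgroup $H\le G$ with $B_H=W$ is
\[ |W|\,[K:K_W]\,p^{\kappa(W)},\qquad\text{where }\
\kappa(W)=\sum_{U\in\UU,\ U\not\supset W}k(U). \]
\end{lem}
\begin{proof}
Let $P_W\le P$ be spanned by the coordinates $(U,j)$ with $U\supset W$. Then
$P_W\rtimes K_W$ stabilizes $W\oplus0\le D$, and the subgroup
$(W\oplus0)^\perp\rtimes(P_W\rtimes K_W)$ has the stated index.

Conversely, suppose $B_H=W$. Let $\bar H$ be the image of $H$ in $P\rtimes K$,
and put $P_0=\bar H\cap P$. The group $\bar H$ stabilizes $D_H$, so its image in
$K$ stabilizes $W$. Therefore
\[ [G:H]=|D_H|\,[P\rtimes K:\bar H]\ge|W|\,|D_H\cap R|\,[P:P_0]\,[K:K_W]. \]
Also $\beta(w,x)\in D_H\cap R$ for all $w\in W$ and $x\in P_0$.

Order the coordinates $(U,j)$, and take a basis of $P_0$ in echelon form. The
number of non-pivot coordinates is $\dim P/P_0$. Suppose that $(U,j)$ is the
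pivot of a basis vector $x$ and that $U\not\supset W$. Choose
$w\in W\setminus U$. Then the first non-zero coordinate of $\beta(w,x)$ is
$(U,j)$. The elements of $D_H\cap R$ obtained in this way from different pivots
are linearly independent. Thus $\dim(D_H\cap R)+\dim P/P_0\ge\kappa(W)$, as
required.
\end{proof}

\subsection{Prescribing the orbit sizes}

\begin{defn}
Let $V\neq0$ be a semisimple module over $\FF_p$ for a group. A \emph{weighted
list} for $V$ is a sequence $(W_i,w_i)_{i=1}^s$, where the $w_i$ are positive
integers and the $W_i$ are non-zero subspaces which together generate the module
$V^*$. A \emph{cover} is a finite family of pairs $(i,W)$, with $W$ a non-zero
subspace of $W_i$, such that the spaces $W$ generate $V^*$. The pair $(i,W)$ has
\emph{weight} $w_i|W|$. A cover of least total weight is \emph{optimal}.
\end{defn}

\begin{thm}\label{thm:realize}
Let $G_0$ be a group, and let $A$ be the group of automorphisms that it induces
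on $\soc(G_0)$. For each $p$ with $V_p\ne1$ fix a weighted list for $V_p$. Then
there are a group $G$ with the same socle action as $G_0$, and positive integers
$c_p$, with the following property. The multisets of orbit sizes of the
$V_p$-minimal $G$-sets are exactly $c_p$ times the multisets of weights of the
optimal covers for $V_p$.

Moreover $G=(\prod_p\Lambda_p)\rtimes A$, where $\Lambda_p$ is a split extension
of an $A$-invariant $p$-group by a cyclic group $L_p$ centralized by $A$. The
order of $L_p$ is the least common multiple of the $w_i$ in the list for $V_p$.
\end{thm}
\begin{proof}
We first treat one prime. Let $V=V_p$ have the list $(W_i,w_i)_{i=1}^s$, and let
$\bar Q$ be the image of $A$ in $\mathrm{GL}(V)$. Let $Q$ be any group with a
surjection onto $\bar Q$, and let $Q_0$ be the kernel.

\emph{Step 1: the module $B$.} Let $L$ be cyclic of order
$\operatorname{lcm}(w_1,\dots,w_s)$, and let $L(i)$ be its subgroup of index
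$w_i$. Put $\Gamma=\bar Q\times L$ and $Y=\bigoplus_{i=1}^s\FF_p[\Gamma]^2$. Let
$Y_i$ be the subspace $\FF_p[L(i)]^2$ of the $i$th summand. Its stabilizer in
$\Gamma$ is $L(i)$.

The group $K=Y\rtimes(Q\times L)$ acts on the set $Y$ by affine maps. Let $E$ be
the permutation module over $\FF_p$ for this action, with basis
$(\delta_y)_{y\in Y}$, and let $\varepsilon\colon E\to\FF_p$ be the sum of the
coefficients. Let $K$ act on $V$ through $Q$, and put
\[ B=V^*\otimes E,\qquad \rho=1\otimes\varepsilon\colon B\to V^*. \]
Then $\ker\rho=[B,Y]$. An element acting trivially on $B$ acts on $E$ as a
scalar permutation matrix, hence trivially, so $C_K(B)=Q_0$.

\emph{Step 2: the set $\UU$.} Put $f_i=\delta_0+\sum_{y\in Y_i}\delta_y$, so that
$\varepsilon(f_i)=1$. On the set $\varepsilon^{-1}(1)$ the barycenter map
$\sum a_y\delta_y\mapsto\sum a_yy$ commutes with affine maps. The barycenter of
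$f_i$ is $0$, because $\dim Y_i\ge2$. So if $g\in K$ and $gf_i=f_j$, then $g$
fixes $0$ and lies in $Q\times L$, and then $gY_i=Y_j$. This forces $i=j$ and
$g\in Q_0\times L(i)$. Conversely, $Q_0\times L(i)$ fixes $V^*\otimes f_i$
pointwise.

For distinct $f,f'\in\varepsilon^{-1}(1)$ the spaces $V^*\otimes f$ and
$V^*\otimes f'$ intersect trivially. It follows that distinct members of
\[ \UU=\{\,g(W_i\otimes f_i)\mid g\in K,\ 1\le i\le s\,\} \]
intersect trivially. It also follows that each non-zero subspace of
$W_i\otimes f_i$ has stabilizer $Q_0\times L(i)$, of index $|Y||\bar Q|w_i$ in
$K$.

\emph{Step 3: the group.} Choose an integer $a$ with
$p^a>|Y||\bar Q|\sum_iw_i|W_i|$. Form the group $G$ of \eqref{eq:G} with
$k(U)=a$ for all $U\in\UU$. The normal $p$-subgroup $PY$ of $P\rtimes K$ acts
trivially on all simple modules, and $D/[D,PY]=B/\ker\rho=V^*$ is semisimple. So
$V^*$ is the largest semisimple quotient of $D$. Dually, $V$ is identified with
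the sum of the simple submodules of $D^*$. The group $G$ acts on $V$ through $Q$,
and $W_H=\rho(B_H)$ for every $H\le G$.

Put $u=|\UU|$ and $c=|Y||\bar Q|p^{a(u-1)}$. For $0\ne W\le W_i$, Lemma
\ref{lem:index} shows that the least index of a subgroup with $B_H=W\otimes f_i$
is $c\,w_i|W|$, and such a subgroup has $W_H=W$. By \eqref{eq:faithful}, each
cover thus gives a $G$-set on which $V$ is faithful and whose orbit sizes are $c$
times its weights. In particular, a $V$-minimal set has size at most
$c\sum_iw_i|W_i|<p^{au}$.

Now let $G/H$ be an orbit of a $V$-minimal set. Then $B_H\ne0$. If $B_H$ lay in
no member of $\UU$, Lemma \ref{lem:index} would give $[G:H]\ge p^{au}$. So after
conjugating $H$ we have $B_H=W\otimes f_i$ for some $i$ and some $0\neq W\le W_i$,
and $[G:H]\ge c\,w_i|W|$. The pairs $(i,W)$ coming from the various orbits form a
cover. By minimality this cover is optimal and all these inequalities are
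equalities. Consequently every optimal cover also gives a $V$-minimal set. This
is the required property, with $c_p=c$.

\emph{Step 4: all the primes together.} The group just constructed is
$\Lambda_p\rtimes Q$, where $\Lambda_p=D^*\rtimes(P\rtimes(Y\rtimes L))$. The
group $\Lambda_p$ does not depend on $Q$, and $Q$ acts on it through $\bar Q$.
Write $D_p$ and $L_p$ for $D$ and $L$, and now put
$G=(\prod_p\Lambda_p)\rtimes A$. For each $p$ this is the group of Step 3 with
$Q=(\prod_{q\ne p}\Lambda_q)\rtimes A$. It remains to identify its socle.

Let $N$ be the product of the non-abelian minimal normal subgroups of $G_0$,
identified with $\Inn(\soc(G_0))\lhd A$. It acts trivially on each $V_p$, hence
on each $\Lambda_p$, and so is normal in $G$. The group $G$ acts on
$N\times\prod V_p$ through $A$ in the given way, so this subgroup lies in
$\soc(G)$. By \eqref{eq:cent}, an element centralizing $N$ and all the $D_p^*$
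has its $\Lambda_p$-component in $D_p^*$ for each $p$. Its $A$-component acts
trivially on $N$ and on each $V_p$, and so is trivial. Thus $N\times\prod D_p^*$
contains its centralizer, and hence every minimal normal subgroup of $G$. Each of
these lies in $N$ or is a simple submodule of some $D_p^*$. Therefore
$\soc(G)=N\times\prod V_p$.
\end{proof}

\section{Applications}

\subsection{Sharpness of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We describe two weighted lists for $V=V_p\ne1$, writing $e=e_p$ and $r=r_p$.

The \emph{first list} consists of all lines $W\le V^*$, with $w=\len\gen W$. A
cover has total weight at least $pe$, with equality exactly when its modules
$\gen W$ form a direct decomposition of $V^*$. There is such a decomposition into
$r$ cyclic modules. Indeed, if $\lambda_1,\dots,\lambda_r$ generate $V^*$, take a
complement to $\gen{\lambda_1,\dots,\lambda_{j-1}}$ in
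$\gen{\lambda_1,\dots,\lambda_j}$ for each $j$. Summands of cyclic modules are
cyclic, so this decomposition can be refined one step at a time. The optimal
covers therefore have all sizes from $r$ to $e$.

In the \emph{second list} all $w_i$ equal $1$. For odd $p$ it consists of the
lines spanned by $\lambda_1,\dots,\lambda_r$, and the optimal cover has size $r$.
For $p=2$ it consists of the planes spanned by $\{\lambda_1,\lambda_2\}$,
$\{\lambda_3,\lambda_4\}$, and so on, together with the line spanned by
$\lambda_r$ if $r$ is odd. Each pair $(i,W)$ then has weight $2\dim W$, so a cover
is optimal exactly when its dimensions add up to $r$. Each plane may be used whole
or replaced by two of its lines. Hence the sizes of the optimal covers are exactly
the integers from $\lceil r/2\rceil$ to $r$.

Now apply Theorems \ref{thm:realize} and \ref{thm:split}. The lists for different
primes can be chosen independently, which gives (1). If $b(G_0)<\dim G_0$ then
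either $r_p<e_p$ for some $p$, or $r_2\ge2$. Using the first list at that $p$, or
the second list at $2$, gives (2). For (3) use the second list at every prime. In
all cases $G$ is solvable if $A$ is.
\end{proof}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Theorem \ref{thm:classes}(1)]
Let $G$ be nilpotent, with Sylow subgroups $G_p$. Its socle is central, so it is
tame. Multiplying a subgroup $H$ by the normal $p$-complement of $G$ does not
change $H\cap V_p$. So the $V_p$-minimal $G$-sets are the minimal faithful
representations of $G_p$, and their orbit sizes are powers of $p$. Two orbits
$G/H_1$, $G/H_2$ of size $2$ can always be replaced by $G/(H_1\cap H_2)$, which has
size $4$ and is double because its module has length $2$. Proposition
\ref{pro:box} now shows that the stated conditions on $m$ and $\nu$ hold.

For the converse we may take a direct product over the primes, so suppose that $m$
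is non-empty and consists of powers of $p$. Form a vector space
$B=\bigoplus_jB_j$ over $\FF_p$ from \emph{blocks} $B_j$, each with a \emph{level}
$k_j\ge1$, as follows. For each $n=2^k\ge4$, set aside $\nu_n$ pairs of entries
$n$ of $m$, and for each pair take a block of dimension $2$ and level $k$. For
each remaining entry $p^k$ take a block of dimension $1$ and level $k$. Apply
\eqref{eq:G} with $K=1$, with $\UU$ the set of subspaces
$U_j=\bigoplus_{i\ne j}B_i$, and with $k(U_j)=k_j-1$.

This gives a $p$-group $G$. By \eqref{eq:cent} and the equality $[D,P]=R$, its
socle is $V=B^*$, and $W_H=B_H$. Let $J(W)$ be the set of $j$ for which $W$ has
non-zero projection to $B_j$. By Lemma \ref{lem:index}, the least index of a
subgroup with $W_H=W$ is
\begin{equation}\label{eq:blocks}
|W|\prod_{j\in J(W)}p^{k_j-1}.
\end{equation}
For a line $W$ this is at least $p^{k_j}$ for every $j\in J(W)$, with equality if
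$W\le B_j$. So $F_n$ is the sum of the blocks with $p^{k_j}\le n$, and
$\ell_n=m_n$ for all $n$.

It remains to count double orbits of size $2n$ when $p=2$ and $n=2^k\ge4$. Taking
$W=B_j$ in \eqref{eq:blocks} for every $j$ gives a faithful set whose size is the
sum of the entries of $m$. It is therefore minimal, and it has $\nu_n$ such
orbits. Conversely, let $G/H$ be such an orbit in any minimal faithful
representation. Splitting all double orbits gives an adapted set, so $W_H$ is a
plane in $F_n$ which injects into $F_n/F_{n-1}$. By \eqref{eq:blocks} we have
$\sum_{j\in J(W_H)}(k_j-1)\le k-1$, so $J(W_H)$ contains only one block of level
$k$. The image of $W_H$ in $F_n/F_{n-1}$ is then this block, which must have
dimension $2$. Different orbits give different blocks, because their images are
independent. So there are at most $\nu_n$ such orbits.
\end{proof}

\subsection{Supersolvable groups}

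\begin{proof}[Proof of Theorem \ref{thm:classes}(2)]
Let $\Pi=\{\pi_1,\dots,\pi_h\}$, where $\pi_j$ is a partition of $n$ with parts
$\pi_{j,1},\dots,\pi_{j,s_j}$. Put $\Omega=\prod_{j=1}^h\{1,\dots,s_j\}$. Let $A$
be a cyclic group of odd prime order greater than $|\Omega|$. By Dirichlet's
theorem there is an odd prime $p$ such that $p-1$ is divisible by $|A|$ and by
every $\pi_{j,i}$. Let $A$ act diagonally on $V^*=\FF_p^\Omega$ by distinct
non-trivial characters, and put $G_0=V\rtimes A$. The socle of $G_0$ is $V$. A
set of vectors generates the module $V^*$ if and only if their supports cover
$\Omega$.

For each pair $(j,i)$ put in the list the line spanned by the characteristic
function of $\Omega_{j,i}=\{\omega\in\Omega\mid\omega_j=i\}$, with $w=\pi_{j,i}$.
A family that omits some pair $(j,i_j)$ for every $j$ fails to cover the point
$(i_1,\dots,i_h)$. So every cover contains, for some $j$, the whole family
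$\{(j,i)\mid1\le i\le s_j\}$. Each of these $h$ families is a cover of weight
$pn$, so they are exactly the optimal covers.

Theorem \ref{thm:realize} gives a group $G$ with socle $V$ and
$\Sigma(G)=\{c\pi\mid\pi\in\Pi\}$, where $c=pc_p$. It is an extension of a
$p$-group by the abelian group $A\times L_p$, whose exponent divides $p-1$. All
its chief factors therefore have prime order, so $G$ is supersolvable. If all the
$\pi_{j,i}$ are odd then so is $|L_p|$, and hence so is $|G|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Becker}
O.~Becker, \emph{The minimal degree of permutation representations of finite
groups}, arXiv:1204.1668 (2012).

\bibitem{CHU}
J.~J. Cannon, D.~F. Holt, and W.~R. Unger, \emph{The use of permutation
representations in structural computations in large finite matrix groups},
J. Symbolic Comput. \textbf{95} (2019), 26--38.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson,
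\emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DT}
B.~Das and D.~Thakkar, \emph{The minimal faithful permutation degree of groups
without abelian normal subgroups}, Proceedings of the 56th Annual ACM Symposium
on Theory of Computing, 2024, pp.~118--129.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in
Mathematics, vol. 163, Springer-Verlag, New York, 1996.

\bibitem{EH}
D.~Easdown and M.~Hendriksen, \emph{Minimal permutation representations of
semidirect products of groups}, J. Group Theory \textbf{19} (2016), 1017--1048.

\bibitem{EST}
B.~Elias, L.~Silberman, and R.~Takloo-Bighash, \emph{Minimal permutation
representations of nilpotent groups}, Experiment. Math. \textbf{19} (2010),
no.~1, 121--128.

\bibitem{GMP}
R.~M. Guralnick, A.~Mar\'oti, and L.~Pyber, \emph{Normalizers of primitive
permutation groups}, Adv. Math. \textbf{310} (2017), 1017--1063.

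\bibitem{Holt}
D.~F. Holt, \emph{Quotients of permutation groups by nonabelian minimal normal
subgroups}, arXiv:2405.19940 (2024).

\bibitem{Johnson}
D.~L. Johnson, \emph{Minimal permutation representations of finite groups},
Amer. J. Math. \textbf{93} (1971), 857--866.

\bibitem{LST}
M.~Levet, P.~Srivastava, and D.~Thakkar, \emph{Complexity of constructing minimal
faithful permutation representations for Fitting-free groups}, arXiv:2501.16039
(2025).

\bibitem{Scott}
L.~L. Scott, \emph{Representations in characteristic $p$}, The Santa Cruz
Conference on Finite Groups, Proc. Sympos. Pure Math., vol.~37, Amer. Math. Soc.,
1980, pp.~319--331.

\end{thebibliography}
\end{document}
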